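# Shrub forests avoiding a monotone pattern: asymptotics, non-D-finiteness and a closed formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic number of $k$-ary shrub forests avoiding a monotone pattern, for every arity $k$ and every pattern length. We deduce that the generating function for $1234$-avoiding forests is not D-finite for any $k\ge2$. The same holds for $4321$ when $k=2$ or $4\mid k$. For $321$ we give a lattice path bijection and an explicit algebraic generating function for every $k$, and a single-sum formula in the binary case.

## 1. Introduction

Fix $k\ge1$ and put $m=k+1$. A *$k$-ary shrub forest* with $n$ shrubs is a permutation of length $mn$ in which each of the $n$ consecutive blocks of $m$ entries begins with its smallest entry. That entry is the *root* of the block, and the others are its *leaves*.

For $d\ge2$, let $a_n^+(k,d)$ count the forests avoiding $12\cdots(d+1)$, and let $a_n^-(k,d)$ count those avoiding $(d+1)\cdots21$.

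### Previous results

Bevan, Levin, Nugent, Pantone, Pudwell, Riehl and Tlachac [2] treated patterns of length three. They enumerated the forests avoiding $123$ or $132$ for all $k$. For $213$, $231$ and $312$ they gave formulas when $k=2$ and outlined bijections for general $k$.

Their hardest case was $321$, which they treated only for $k=2$. By computer elimination they found a minimal polynomial of degree $20$ for the generating function, and the growth rate $39.88873\ldots$. They left open an explicit formula, a lattice path bijection, and extensions to other arities and other trees.

Later work studied $321$-avoidance for a related family of posets [9] and rise statistics on binary shrub forests [11]. I know of no improvement of the $321$ theorem of [2], and no result for longer patterns when $k\ge2$.

Without the shrub condition, the number of permutations of length $n$ avoiding $12\cdots(d+1)$ is asymptotic to $C\,d^{2n}n^{-(d^2-1)/2}$ (Regev [10]), and the generating function is D-finite for every $d$ (Gessel [7]).

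### New results

Define
$$
F^+=\sum_{j=1}^{d-1}x_j(x_{j+1}+\dots+x_d)^k,\qquad
F^-=\sum_{j=1}^{d}x_j(x_j+\dots+x_d)^k .
$$
Fix a sign, write $F=F^\pm$, and put $D=d-1$. On the simplex $0=u_0<u_1<\dots<u_D<u_d=1$ let
$$
\Phi(u_1,\dots,u_D)=F\Big(\frac1{u_1-u_0},\dots,\frac1{u_d-u_{d-1}}\Big).
$$
We show in Section 4 that $\Phi$ has a unique minimum point, and that its Hessian $M$ there is positive definite. Put $\gamma=\min\Phi$.

If $D=1$, let $\nu=1$. Otherwise let
$$
\nu=\sqrt{\lambda_1+(D/2-1)^2}-(D/2-1),
$$
where $\lambda_1$ is the first Dirichlet eigenvalue of the intersection of the cone $M^{-1/2}\mathbb R_{>0}^D$ with the unit sphere.

**Theorem 1.** For all $k\ge1$, $d\ge2$ and either sign, there is a constant $C>0$ such that
$$
a_n^\pm(k,d)\sim C\,\gamma^n n^{-\alpha},\qquad \alpha=\nu+D/2 .
$$

Thus $\alpha=3/2$ when $d=2$. When $d=3$ the cone is a wedge of some angle $\theta\in(0,\pi)$, and
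$$
\alpha=1+\frac\pi\theta,\qquad \cos\theta=-\frac{M_{12}}{\sqrt{M_{11}M_{22}}}.\tag{1}
$$

**Theorem 2.** The exponent $\alpha$ is irrational, and the generating function of the $k$-ary shrub forests avoiding the pattern is not D-finite, in the following cases:

1. the pattern $1234$, for every $k\ge2$;
2. the pattern $4321$, for $k=2$ and for every $k$ divisible by $4$.

So the analogue of Gessel's theorem already fails for binary shrubs. For illustration, when $k=2$ we have $(\gamma,\alpha)\approx(131.22,\,4.051)$ for $1234$ and $(\gamma,\alpha)\approx(377.15,\,3.9985)$ for $4321$. No numerical values are used in the proofs.

**Theorem 3.** Let $k\ge1$.

1. The $321$-avoiding $k$-ary forests with $n$ shrubs are in bijection with the Dyck paths of length $2mn$ that have the following property. In each of the $n$ consecutive segments of length $2m$, if the second step is up, then every even-numbered step is up.

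2. Let $v_1,\dots,v_m$ be the Puiseux series in $z$ that vanish at $0$ and solve
$$v^m=z(1+v)^m\big((1+v)^k+v^m\big),$$
and let $t_i=v_i/(1+v_i)^2$. Then
$$
\sum_{n\ge0}a_n^-(k,2)z^n=\sum_{i=1}^m(1+v_i)\prod_{j\ne i}\frac{t_i}{t_i-t_j}.
$$
This series is algebraic of degree at most $\binom{2m}{m}$.

3. For $k=2$ the series equals $-(t_1+t_2+t_3)/z$, and
$$
a_n^-(2,2)=\sum_{i=0}^n\frac{4i+1-3n}{(i+1)(3n+2i+3)}\binom ni\binom{3n+2i+3}{3i+2}.
$$

The last formula gives $1,2,37,866,23285,\dots$, in agreement with [2].

Section 2 encodes forests as walks in an orthant, with steps grouped into blocks. Section 3 extends a local limit theorem of Denisov and Wachtel to such walks. Sections 4, 5 and 6 prove the three theorems.

## 2. Forests as walks

The *colour* $c_i$ of an entry $\sigma_i$ of a permutation $\sigma$ is the length of the longest increasing subsequence ending at that entry. Thus $\sigma$ avoids $12\cdots(d+1)$ exactly when all colours are at most $d$. The shrub condition can be read off from the colours alone.

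**Lemma 4.** Let $a<b$.

1. $\sigma_a=\min(\sigma_a,\dots,\sigma_b)$ if and only if $c_a<c_i$ for all $a<i\le b$.
2. $\sigma_b=\min(\sigma_a,\dots,\sigma_b)$ if and only if $c_b\le c_i$ for all $a\le i<b$.

*Proof.* If $i<j$ and $\sigma_i<\sigma_j$, then $c_i<c_j$. This gives "only if" in part 1 and "if" in part 2.

Suppose that $\sigma_j=\min(\sigma_a,\dots,\sigma_j)$. An increasing subsequence ending at $\sigma_j$ has all its other terms before position $a$. Its last term can therefore be replaced by any $\sigma_i$ with $a\le i<j$, so $c_j\le c_i$.

Taking $j=b$ finishes part 2. If $\sigma_a$ is not the minimum of $\sigma_a,\dots,\sigma_b$, take $j$ to be the position of that minimum. Then $c_j\le c_a$, which finishes part 1. ∎

For the sign $+$, let $\sigma$ be the forest itself. For the sign $-$, let $\sigma$ be its reversal. By Lemma 4, $a_n^\pm(k,d)$ counts the permutations whose colour word is a concatenation of $n$ words from $W=W^\pm$, where
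$$
W^+=\{w\in[d]^m: w_1<w_i\text{ for }i>1\},\qquad
W^-=\{w\in[d]^m: w_m\le w_i\text{ for }i<m\}.
$$
Note that $F=\sum_{w\in W}x_{w_1}\cdots x_{w_m}$.

We now use a form of the standard generating tree for monotone patterns (compare [4]). Build $\sigma$ by appending one entry at a time. A permutation of length $N$ has $N+1$ *slots* for the value of the next entry. Give each slot the colour that an entry placed there would receive. This is one more than the largest colour of an entry below the slot. Slot colours increase weakly from bottom to top, and only the bottom slot has colour $1$.

The *state* is the vector $g\in\mathbb Z_{\ge0}^D$ in which $g_i$ is the number of slots of colour $i+1$. The empty permutation has state $0$.

The *move* $(j,r)$ uses the slot of colour $j\le d$ that has exactly $r$ slots of the same colour above it. Here $r\ge0$, and $r=0$ if $j=1$. The chosen slot splits in two. Its upper half and the $r$ slots just mentioned acquire colour $j+1$, and no other colour changes. So the state changes by
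$$
\Delta(j,r)=(r+1)e_j-re_{j-1},\qquad e_0=e_d=0,
$$
where $e_1,\dots,e_D$ is the standard basis. The move is *legal* at $g$ if $j=1$ or $g_{j-1}\ge r+1$.

From now on a *block* is a sequence of $m$ moves whose colour word lies in $W$. We have proved the following.

**Lemma 5.** $a_n^\pm(k,d)$ is the number of sequences of $n$ blocks that are legal when started from $0$.

Let $K=\mathbb Z_{\ge1}^D$. We record three properties.

* **(L1)** A sequence that is legal from $g$ is legal from every $g'\ge g$ (coordinatewise).
* **(L2)** A sequence started in $K$ is legal exactly when every state it visits lies in $K$.
* **(L3)** In a legal sequence from $0$, a move of colour $d$ can only be made at a state in $K$.

The first two are immediate. For the third, note that a positive coordinate stays positive. For $j\ge2$, the coordinate $g_j$ can become positive only when $g_{j-1}$ is already positive. A move of colour $d$ requires $g_D\ge1$, and (L3) follows.

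## 3. A local limit theorem for walks made of blocks

Write $|x|$ for the maximum norm. In this section $(\Delta_1,\dots,\Delta_m)$ is any random sequence of vectors in $\mathbb Z^D$, with arbitrary dependence between its terms. Put $X=\sum_i\Delta_i$ and $\xi=1+\sum_i|\Delta_i|$.

Concatenate independent copies of this random block. Let $X_t,\xi_t$ belong to the $t$-th copy, and let $S_t=X_1+\dots+X_t$. We assume the following.

* **(H1)** $\xi$ has moments of all orders, and $\mathbb EX=0$.
* **(H2)** The differences of points in the support of $X$ generate $\mathbb Z^D$.
* **(H3)** For each $x\in K$ there is $\varepsilon>0$ such that each of the walks $x+S_t$ and $x-S_t$ can reach, without leaving $K$, points $y$ with $|y|$ arbitrarily large and $\min_i y_i\ge\varepsilon|y|$.

Define $\nu$ and $\alpha$ as in Section 1, with the covariance matrix of $X$ in place of $M$. For $x,y\in K$ put
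$$
Z_t=x+S_t,\qquad \tau_x=\min\{t:Z_t\notin K\},\qquad E_n=\{\tau_x>n,\ Z_n=y\},
$$
and let $P_n(x,y)=\mathbb P(E_n)$.

**Theorem DW** (Denisov and Wachtel). Under (H1)–(H3), for all $x,y\in K$:

1. $n^{\nu/2}\,\mathbb P(\tau_x>n)$ has a finite positive limit.
2. Conditioned on $\tau_x>n$, the vector $Z_n/\sqrt n$ converges in law to a distribution with positive density on the open orthant.
3. $n^\alpha P_n(x,y)$ has a finite positive limit.

These are Theorems 1, 3 and 6 of [5], applied after a linear change of coordinates that makes the covariance the identity. They hold for all convex cones by [6]. Hypothesis (H2) is the strong aperiodicity required in [5]. Hypothesis (H3) places $K$ in the set $K_+$ of those papers, on which their harmonic function is positive, for both $S$ and $-S$.

We also use the classical concentration and gambler's ruin bounds (see [8, Chapter 2 and Section 5.1]). For $s,h\ge1$ and each coordinate $i$,
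$$
\sup_z\mathbb P(S_s=z)\le \frac{C}{s^{D/2}},\qquad
\sup_z\mathbb P(S^i_s=z)\le \frac C{\sqrt s},\qquad
\mathbb P\big(\min_{l\le s}(\pm S^i_l)>-h\big)\le \frac{Ch}{\sqrt s}.\tag{2}
$$

Theorem DW controls the walk only at the ends of blocks, whereas (L2) concerns every intermediate state. Let $B_t$ be the event that some state visited during block $t$, including its endpoints, lies outside $K$. Define
$$
Q_n(x,y)=\mathbb P(Z_n=y,\text{ and no }B_t\text{ with }t\le n\text{ occurs}).
$$

**Proposition 6.** Assume (H1)–(H3). There is a constant $C$ such that
$$
Q_n(x,y)\le P_n(x,y)\le C|x|^\nu|y|^\nu n^{-\alpha}\qquad(x,y\in K,\ n\ge1).\tag{3}
$$
The limit $c(x,y)=\lim_n n^\alpha Q_n(x,y)$ exists for all $x,y\in K$, and is positive for at least one pair.

*Proof.* **Step 1: the bound (3).** Let $\mathbf 1=(1,\dots,1)$. By parts 1 and 2 of Theorem DW, there are $c>0$ and an integer $R_0$ such that
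$$
\mathbb P(\tau_{\mathbf 1}>R^2,\ \mathbf 1+S_{R^2}\ge R\mathbf 1)\ge cR^{-\nu}
$$
for all integers $R\ge R_0$. Take $R=\max(|x|,R_0)$. The survival probability is monotone in the starting point, so
$$
\mathbb P(\tau_{\mathbf 1}>n)\ge\mathbb P(\tau_{\mathbf 1}>n+R^2)\ge cR^{-\nu}\,\mathbb P(\tau_x>n).
$$
Hence $\mathbb P(\tau_x>n)\le C|x|^\nu n^{-\nu/2}$, and the same holds for $-S$.

Now cut the walk into three nearly equal parts. On $E_n$, the first part survives from $x$ and the reversal of the last part survives from $y$. Given these two parts, the displacement of the middle part is prescribed. The survival bounds and (2) give (3).

**Step 2: exits inside a block are rare far from the ends.** Fix $x$ and $y$, and let constants depend on them. We claim that
$$
\mathbb P(E_n\cap B_t)\le Cn^{-\alpha}\min(t,n+1-t)^{-5/4}\qquad(1\le t\le n).\tag{4}
$$
Time reversal replaces the block by $(-\Delta_m,\dots,-\Delta_1)$ and preserves the hypotheses. So we may assume $t\le(n+1)/2$. By (3) we may also assume $t\ge8$.

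Put $s=\lfloor t/4\rfloor$ and $A_t=B_t\cap\{\tau_x>t+s\}$. On $A_t$, some coordinate $i$ is nonpositive during block $t$. Both $Z^i_{t-1}$ and $Z^i_t$ then lie in $[1,\xi_t]$. So for some $i$ all of the following occur:

* (a) $\tau_x>s$;
* (b) $Z^i_{t-1-l}-Z^i_{t-1}>-\xi_t$ for $1\le l\le s$;
* (c) $Z^i_{t+l}-Z^i_t>-\xi_t$ for $1\le l\le s$;
* (d) $1\le Z^i_{t-1}\le\xi_t$.

Condition on block $t$. Events (a), (b) and (c) depend on the disjoint sets of blocks $[1,s]$, $[t-s,t-1]$ and $[t+1,t+s]$. Event (a) has probability at most $Ct^{-\nu/2}$. By (2), each of (b) and (c) has probability at most $C\xi_tt^{-1/2}$.

None of these three events involves the blocks $s+1,\dots,2s$. Given all the other blocks, (d) has probability at most $C\xi_tt^{-1/2}$, again by (2). Since $\mathbb E\xi^3<\infty$, we obtain
$$
\mathbb P(A_t)\le Ct^{-\nu/2-3/2}.
$$

We have $n-t-s\ge n/4$. The Markov property at time $t+s$ and (3) give
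$$
\mathbb P(E_n\cap B_t)\le Cn^{-\alpha}\,\mathbb E\big[|Z_{t+s}|^\nu;A_t\big].
$$
The part of this expectation where $|Z_{t+s}|^\nu\le t^{\nu/2+1/4}$ is at most $Ct^{-5/4}$. By (H1), $\mathbb E|Z_{t+s}|^q=O(t^{q/2})$ for every $q>0$. Markov's inequality then shows that the remaining part decays faster than any power of $t$. This proves (4).

**Step 3: the limit exists.** For $n>2L$, let $Q_n^L(x,y)$ be the probability that $E_n$ occurs and that no $B_t$ occurs with $t\le L$ or $t>n-L$. Then
$$
Q_n^L(x,y)=\sum_{z,z'\in K}Q_L(x,z)\,P_{n-2L}(z,z')\,Q_L(z',y).
$$
By (3) and (H1), dominated convergence applies to this sum after multiplication by $n^\alpha$. So by Theorem DW, $n^\alpha Q_n^L(x,y)$ converges for each fixed $L$. By (4),
$$
0\le n^\alpha\big(Q_n^L(x,y)-Q_n(x,y)\big)\le CL^{-1/4}.
$$
Letting $L\to\infty$ shows that $n^\alpha Q_n(x,y)$ converges.

**Step 4: positivity.** The probability that $E_n$ occurs and no $B_t$ occurs with $L<t\le n-L$ equals
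$$
\sum_{z,z'\in K}P_L(x,z)\,Q_{n-2L}(z,z')\,P_L(z',y).
$$
By (4) and Theorem DW, we can fix $L$ so that this is at least $\frac12P_n(x,y)$ for all large $n$. Multiply by $n^\alpha$ and use dominated convergence. It follows that $c(z,z')>0$ for some $z,z'$. ∎

## 4. Proof of Theorem 1

**The minimum of $\Phi$.** Put $p_j=u_j-u_{j-1}\in(0,1)$. Then $\Phi$ is a sum of monomials $\mu=\prod_j p_j^{-n_j}$, and every $p_j$ occurs in at least one of them. Hence $\Phi\to\infty$ at the boundary of the simplex.

The Hessian of $\mu$ in the variables $p_j$ is $\mu\operatorname{diag}(n_j/p_j^2)$ plus a positive semidefinite matrix. So the Hessian of $\Phi$ is positive definite everywhere. Thus $\Phi$ has a unique critical point, which is its minimum.

**Exponential tilting.** We follow the usual change of measure, as in [5, Section 1.5]. Write $u^g=\prod_{i\le D}u_i^{g_i}$. At every point of the simplex,
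$$
\sum_r u^{-\Delta(j,r)}=\sum_r\frac{u_{j-1}^r}{u_j^{r+1}}=\frac1{u_j-u_{j-1}}\qquad(1\le j\le d).
$$
Therefore the sum of $u^{-X}$ over all blocks is $\Phi(u)$, where $X$ is the displacement of the block.

Now let $u$ be the minimum point, and give each block probability $u^{-X}/\gamma$. For small $h\in\mathbb R^D$,
$$
\mathbb Ee^{h\cdot X}=\Phi(u_1e^{-h_1},\dots,u_De^{-h_D})/\gamma .
$$
So $\mathbb EX=0$, and the covariance matrix of $X$ is $(u_iu_jM_{ij}/\gamma)_{i,j}$. Positive diagonal scalings preserve the orthant, so this matrix gives the same $\nu$ as $M$. Given the colours, the parameters $r$ are zero or geometrically distributed. Hence (H1) holds.

**Hypotheses (H2) and (H3).** For $2\le j\le d$, let $w^{(j)}\in W$ be the word with root colour $j-1$ and all leaf colours $j$. Give one leaf the parameter $r$, and give all other moves the parameter $0$. The resulting block $\beta(j,r)$ has displacement
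$$
e_{j-1}+ke_j+r(e_j-e_{j-1}).
$$
The vectors $e_j-e_{j-1}$ with $2\le j\le d$ generate $\mathbb Z^D$, which proves (H2).

Using each of $\beta(2,0),\dots,\beta(d,0)$ exactly $L$ times, in this order, adds $L(1,m,\dots,m)$ and never decreases a coordinate. For the walk $-S$, subtract the displacements of $\beta(j,(j-1)L)$ for $j=d,d-1,\dots,2$ in turn. If $L\ge m$, this walk stays in $K$ and ends at $L\mathbf 1+O(1)$. So (H3) holds.

The first of these two sequences is also legal from $0$, provided that for the sign $-$ we precede it by the block with colour word $1^m$. Consequently:

$$
\text{for each }z\in K,\text{ some legal sequence of blocks leads from }0\text{ to a state }g\ge z.\tag{5}
$$

**Convergence.** Write $a_n=a_n^\pm(k,d)$. By Lemma 5,
$$
\gamma^{-n}a_n=\mathbb E\big[u^{S_n};\ \text{the first $n$ blocks are legal from }0\big].
$$
Choose $\rho\in(0,1)$ at least as large as the probability that a block has no move of colour $d$. By (L3), the probability that the first $t$ blocks are legal and $S_t\notin K$ is at most $\rho^t$.

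Let $\mu_t(x)$ be the probability that the first $t$ blocks are legal, that $t$ is the first index with $S_t\in K$, and that $S_t=x$. Then $\sum_x\mu_t(x)\le\rho^{t-1}$. Each move raises the sum of the coordinates by at most one, so $\mu_t(x)=0$ unless $|x|\le mt$. Since $u^{S_n}\le1$ on legal sequences, (L2) gives
$$
n^\alpha\gamma^{-n}a_n=\sum_{t\le n/2}\ \sum_{x,y\in K}\mu_t(x)\,n^\alpha Q_{n-t}(x,y)\,u^y+O(n^\alpha\rho^{n/2}).
$$
By (3), the summand is at most $C\mu_t(x)\,t^\nu|y|^\nu u^y$. This is summable over $t,x,y$, because $u_i<1$ for all $i\le D$. By Proposition 6 and dominated convergence, $n^\alpha\gamma^{-n}a_n$ has a finite limit.

**Positivity.** Choose $z,z'$ with $c(z,z')>0$. By (5), some legal sequence of $n_0$ blocks leads from $0$ to a state $g\ge z$. By (L1), it can be followed by any sequence that is legal from $z$. Hence
$$
a_n\ge\gamma^{n-n_0}u^{z'-z}Q_{n-n_0}(z,z'),
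$$
and the limit is positive. ∎

**Remark (other trees).** For decreasing patterns, the shrub may be replaced by any plane tree $\mathcal T$ with $m\ge2$ vertices, labelled increasingly and read in preorder. Each subtree occupies an interval of positions that begins with its root. By Lemma 4, the allowed colourings of a block are the maps $\mathcal T\to[d]$ that increase weakly from parent to child. These include $1^m$ and the words $w^{(j)}$, which are the only particular words used above. So Theorem 1 holds with $F$ the generating polynomial of these maps.

## 5. Proof of Theorem 2

We follow the strategy of Bostan, Raschel and Salvy, and use their criterion.

**Theorem BRS** [3, Theorem 3]. If an integer sequence satisfies $a_n\sim C\gamma^nn^{-\alpha}$ with $C>0$ and $\alpha$ irrational, then its generating function is not D-finite.

Let $d=3$. By (1) it suffices to prove that $\theta/\pi$ is irrational. Suppose instead that $\zeta=e^{2i\theta}$ is a root of unity.

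For a prime $\ell$, let $v$ be an extension of the $\ell$-adic valuation to $\overline{\mathbb Q}$, with $v(\ell)=1$. We use the standard fact that, for a root of unity $\eta\ne1$,
$$
v(1-\eta)=\begin{cases}1/\varphi(\ell^j)&\text{if $\eta$ has order }\ell^j,\\0&\text{if the order of $\eta$ is not a power of }\ell,\end{cases}\tag{6}
$$
where $\varphi$ is Euler's function.

Let $(x,y,z)=(1/p_1,1/p_2,1/p_3)$ at the minimum of $\Phi$. These numbers are algebraic, since the minimum is a nondegenerate critical point of a rational function over $\mathbb Q$. The critical point equations are
$$
x^2F_x=y^2F_y=z^2F_z=:\lambda .\tag{7}
$$
The chain rule gives
$$
\begin{aligned}
M_{11}&=2\lambda(x+y)+x^4F_{xx}-2x^2y^2F_{xy}+y^4F_{yy},\\
M_{22}&=2\lambda(y+z)+y^4F_{yy}-2y^2z^2F_{yz}+z^4F_{zz},\\
M_{12}&=-2\lambda y+x^2y^2F_{xy}-x^2z^2F_{xz}-y^4F_{yy}+y^2z^2F_{yz}.
\end{aligned}\tag{8}
$$
These expressions are homogeneous. We may therefore rescale $(x,y,z)$ without affecting (7) or $\cos^2\theta$.

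### 5.1. The pattern 1234

Here $F=x(y+z)^k+yz^k$ with $k\ge2$. Scale so that $y+z=1$, and put $t=y/z$ and $T=z^k$. Then (7) reads
$$
x^2=y^2(kx+T)=z^2(kx+ktT).
$$
Eliminating $T$ gives $x(k-t)=kyz(kt-1)$, so $t\ne k$. Hence
$$
y=\frac t{1+t},\quad z=\frac1{1+t},\quad x=\frac{kyz(kt-1)}{k-t},\quad T=\frac{k^2z^2(kt-1)(t^2-1)}{(k-t)^2}.\tag{9}
$$
The equation $T=z^k$ becomes
$$
(k-t)^2=k^2(kt-1)(t-1)(t+1)^{k-1}.\tag{10}
$$
Since $x>0$ and $T>0$, we have $1<t<k$. The left side of (10) is then less than $k^2$, which forces $t<2$.

Formulas (8) become
$$
\begin{aligned}
M_{11}&=2x^2(x+y)-2kx^2y^2+k(k-1)xy^4,\\
M_{22}&=2x^2+k(k-1)x(y-z)^2+kyzT\big((k-1)z-2y\big),\\
M_{12}&=-2x^2y+kx^2(y-z)-k(k-1)xy^2(y-z)+ky^2zT.
\end{aligned}
$$
Put $E=(2-t)(1+t)^2$, $E'=(2-t)(k-t)$ and $\kappa=k(k-1)xyz/(k-t)>0$. Substituting (9) yields the following identities of rational functions in $k$ and $t$:
$$
M_{11}=\kappa\,\frac{t^2(m^2t-E)}{(k-t)(1+t)^2},\qquad M_{22}=\kappa(m-E'),\qquad M_{12}=-\kappa\,t(2-t).
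$$
In particular $\cos\theta>0$. Since $1<t<2$, we have $0<E<4$ and $0<E'<k-1$. Therefore
$$
\cos^2\theta=\frac E{m^2t-E}\cdot\frac{E'}{m-E'}<\frac4{m^2-4}\cdot\frac{k-1}2=\frac2{k+3},
$$
and so $\pi/4<\theta<\pi/2$. The same expression for $\cos^2\theta$ gives
$$
\tan^2\theta=\frac{mN}{(2-t)^2(k-t)(1+t)^2},\qquad N=-kt^3+m(k+2)t^2-(k^2+2)t-2.\tag{11}
$$

If $k$ is even, take $\ell=2$. If $k$ is odd, take any prime $\ell$ dividing $k$. Put $a=v(k)\ge1$, and note that $v(m)=0$. Let
$$
V=v(\tan^2\theta)=2v(1-\zeta)-2v(1+\zeta).
$$
Since $\zeta\ne\pm1$, formula (6) restricts $V$ as follows.

* If $\ell=2$, then $V=0$. Indeed, if one of $\zeta,-\zeta$ has $2$-power order, then both have the same order.
* If $\ell$ is odd, at most one of $\zeta,-\zeta$ has $\ell$-power order. So $V=0$ or $V=\pm2/\varphi(\ell^j)$ for some $j\ge1$. The value $-1$ would mean that $-\zeta$ has order $3$, that is, $\theta=\pi/6$. Hence $-1<V\le1$.

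We now rule out every value of $v(t)$.

**Case $v(t)=0$.** The left side of (10) has valuation $0$, and the right side has valuation at least $2a$. This is impossible.

**Case $v(t)>0$.** Equation (10) gives $v(k-t)=a$. If $\ell$ is odd, then $N$ and $2-t$ are units, so $V=-a\le-1$. If $\ell=2$, then $v(N)=1$, so $V=1-a-2v(2-t)<0$. Both are impossible.

**Case $v(t)=-e<0$.** The denominator in (11) has valuation $-5e$, and $v(N)\ge\min(a-3e,-2e)$. Thus
$$
V\ge\min(a+2e,\,3e)>0 .
$$
So $\ell$ is odd, and hence $k$ is odd. From $V\le1$ we get $3e\le1$, and in particular $e<a$.

It follows that $m(k+2)t^2$ is the unique term of $N$ with least valuation, so $V=3e$. It also follows that $kt-1$ is a unit, so (10) gives $-2e=2a-ke$. Therefore
$$
\frac{6a}{k-2}=V=\frac2{\varphi(\ell^j)}
$$
for some $j\ge1$. Then $k-2=3a\,\varphi(\ell^j)$ is even, which contradicts the fact that $k$ is odd.

This proves part 1.

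### 5.2. The pattern 4321

Here $F=x(x+y+z)^k+y(y+z)^k+z^{k+1}$ with $k$ even. Take $\ell=2$, and write $\equiv$ for equality in the residue field, which has characteristic $2$.

Scale so that $\min(v(x),v(y),v(z))=0$. Then (7) gives
$$
x^2(x+y+z)^k\equiv y^2(y+z)^k\equiv z^{k+2}.
$$
If $z\equiv0$, then $y\equiv0$ and then $x\equiv0$, which is impossible. So $z$ is a unit, and we may scale to $z=1$. Then
$$
\lambda\equiv x^2(x+y+1)^k\equiv y^2(y+1)^k\equiv1.\tag{12}
$$
Every second derivative of $F$ lies in $k\,\mathbb Z[x,y,z]$. By (8), each $M_{ij}/2$ has nonnegative valuation. We claim that all three are units.

**Suppose $4\mid k$.** Then
$$
M_{11}/2\equiv x+y,\qquad M_{22}/2\equiv y+1,\qquad M_{12}/2\equiv y .
$$
The last two are nonzero by (12). If $x\equiv y$, then (12) gives $x^2\equiv1$. Hence $y+1\equiv0$, which contradicts (12).

**Suppose $k=2$.** Taking square roots in (12) gives $x(x+y+1)\equiv y(y+1)\equiv1$. So $y\equiv\omega$ with $\omega^2+\omega+1=0$, and $x+x^{-1}\equiv\omega^2$. It follows that
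$$x^2+x+1+x^{-1}+x^{-2}\equiv0,$$
so the residue of $x$ has multiplicative order $5$. The halved second derivatives are
$$
\tfrac12F_{xx}\equiv x,\quad \tfrac12F_{xy}\equiv\tfrac12F_{xz}\equiv\omega^2,\quad
\tfrac12F_{yy}\equiv x+\omega,\quad \tfrac12F_{yz}\equiv x+1,\quad \tfrac12F_{zz}\equiv x+\omega^2 .
$$
Substituting in (8), and using $x^5\equiv1$ and $x^2\equiv\omega^2x+1$, gives
$$
M_{11}/2\equiv\omega^2x,\qquad M_{22}/2\equiv\omega^2(x+1),\qquad M_{12}/2\equiv\omega(x+\omega).
$$
None of these vanishes, since the residue of $x$ has order $5$. This proves the claim.

In both cases $v(\cos^2\theta)=0$. Since $4\cos^2\theta=(1+\zeta)^2/\zeta$, we get $v(1+\zeta)=1$. By (6), $-\zeta$ has order $2$, so $\zeta=1$. This contradicts $0<\theta<\pi$, and Theorem 2 is proved. ∎

## 6. Proof of Theorem 3

### The bijection

We use the standard description of $321$-avoiding permutations by their excedances. Let $\pi$ avoid $321$ and have length $mn$.

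An entry $\pi_i$ has a smaller entry to its right exactly when $\pi_i>i$. Indeed, if $\pi_i>i$, then the smaller values cannot all lie to its left. Conversely, if it has a smaller entry to its right, then it exceeds all $i-1$ entries to its left as well, so $\pi_i>i$. Thus the excedances of $\pi$ are the entries of colour $2$ in the reversal of $\pi$.

Let $\epsilon_i=1$ if $i$ is the position of an excedance, and let $\delta_i=1$ if $i$ is the value of an excedance. Otherwise let these be $0$. The entries of each colour form an increasing subsequence of $\pi$, so the two binary words determine $\pi$. They satisfy
$$
\delta_1+\dots+\delta_i\le\epsilon_1+\dots+\epsilon_{i-1}\quad\text{for all }i,\qquad\sum_i\delta_i=\sum_i\epsilon_i.\tag{13}
$$

Conversely, take words satisfying (13). Match the marked positions with the marked values in increasing order, and do the same with the unmarked ones. The result is a union of two increasing sequences, so it avoids $321$. By (13), the $r$-th marked value exceeds the $r$-th marked position, and the $r$-th unmarked value is at most the $r$-th unmarked position. So its excedances are exactly the marked entries.

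By Lemma 4, $\pi$ is a shrub forest exactly when each of the $n$ consecutive factors of $\epsilon$ of length $m$ either begins with $0$ or equals $1^m$.

Form a path whose step $2i-1$ is down exactly when $\delta_i=1$, and whose step $2i$ is up exactly when $\epsilon_i=1$. Condition (13) says precisely that this is a Dyck path. This proves part 1.

### The generating function

We use the kernel method (see [1]), followed by an interpolation argument.

Read $\delta_1,\epsilon_1,\delta_2,\epsilon_2,\dots$ in turn, subtracting each $\delta_i$ from a height and adding each $\epsilon_i$. Condition (13) says that the height starts and ends at $0$ and is never negative.

Let the variable $v$ mark the height, and put
$$
w=1+v,\qquad\bar w=1+1/v,\qquad J=w\bar w=w+\bar w .
$$
Choosing $\delta_i$ acts on polynomials in $v$ by the operator $Af=\bar wf-f(0)/v$. A free choice of $\epsilon_i$ multiplies by $w$. Put $g=Af$.

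A factor of $\epsilon$ beginning with $0$ sends $f$ to $(wA)^kg$. Since $wAh=Jh-\bar w\,h(0)$ for every polynomial $h$, iteration gives
$$
(wA)^kg=J^kg-\bar w\,p_g(J),
$$
where $p_g$ is a polynomial of degree at most $k-1$.

The factor $1^m$ sends $f$ to $(vA)^mf=vw^kg$, because $A(vh)=wh$.

Let $P(z,v)\in\mathbb Q[v][[z]]$ count the nonnegative walks made of complete factors, with $z$ marking the number of factors and $v$ the final height. The series we want is $H=P(z,0)$. Put $G=AP$, so that $wP=vG+H$. Then
$$
P=1+z\big((J^k+vw^k)G-\bar w\,p(J)\big),
$$
where $p$ is a polynomial of degree at most $k-1$ with coefficients in $\mathbb Q[[z]]$. Multiplying by $w$ gives
$$
(1-zS)\,vG=w-q(J),\tag{14}
$$
where
$$
q(Y)=H+zYp(Y),\qquad S=\bar wJ^k+w^m=\frac{R(v)}{v^m},\qquad R(v)=(1+v)^m\big((1+v)^k+v^m\big).
$$

The roots $v_1,\dots,v_m$ of $1-zS$ that vanish at $z=0$ have as leading terms the $m$ distinct $m$-th roots of $z$. Hence the series $J_i=J(v_i)=1/t_i$ are distinct. Substituting $v_i$ in (14) gives
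$$q(J_i)=1+v_i\qquad(1\le i\le m).$$
Since $\deg q\le m-1$, Lagrange interpolation yields
$$
H=q(0)=\sum_i(1+v_i)\prod_{j\ne i}\frac{J_j}{J_j-J_i}=\sum_i(1+v_i)\prod_{j\ne i}\frac{t_i}{t_i-t_j}.
$$
This is a symmetric rational function of $m$ of the $2m$ roots of $v^m-zR(v)$. It therefore has at most $\binom{2m}m$ conjugates over $\mathbb Q(z)$. This proves part 2.

### The binary case

Let $k=2$. From $\bar w=J-w$ and $w^2=Jw-J$ we obtain
$$S=J^3-J^2-Jw .$$
So the polynomial $1-z\big(Y^3-Y^2-Yq(Y)\big)$ vanishes at $J_1,J_2,J_3$. It has degree at most $3$ and constant term $1$, so it equals $\prod_i(1-t_iY)$. Comparing the coefficients of $Y$ gives
$$zH=-(t_1+t_2+t_3).$$

The $v_i$ are obtained from the power series solution of $v=sR(v)^{1/3}$ by letting $s$ run over the cube roots of $z$. The derivative of $v/(1+v)^2$ is $(1-v)/(1+v)^3$. Lagrange inversion therefore gives
$$
[z^{n+1}](t_1+t_2+t_3)=\frac1{n+1}[v^{3n+2}]\frac{1-v}{(1+v)^3}R(v)^{n+1}.
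$$
Hence
$$
\begin{aligned}
a_n^-(2,2)&=\frac1{n+1}[v^{3n+2}]\,(v-1)(1+v)^{3n}\big((1+v)^2+v^3\big)^{n+1}\\
&=\sum_{i=0}^n\frac1{i+1}\binom ni\left[\binom{3n+2i+2}{3i+1}-\binom{3n+2i+2}{3i+2}\right].
\end{aligned}
$$
The bracket equals $\dfrac{4i+1-3n}{3n+2i+3}\dbinom{3n+2i+3}{3i+2}$, which proves part 3. ∎

## 7. Remaining questions

The constant $C$ in Theorem 1 is shown to exist and be positive, but is not evaluated. Theorem 2 does not settle D-finiteness for $4321$ when $k\ge3$ is not divisible by $4$, or for monotone patterns of length at least five.
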